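\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The $b$-family with negative $b$]
{Breakdown and global existence for\\ the $b$-family with negative $b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which negative $b$ the Holm--Staley $b$-family has smooth
solutions with finite lifespan: this happens exactly when $b<-1$, both on the
circle and, for integrable momentum, on the line. For $b<-1$ we prove that a
generic periodic solution breaks down if and only if its momentum changes sign.
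For non-generic data the outcome depends on whether the momentum, where it
passes from negative to positive values, vanishes to an order below or above
$|b|$. No symmetry or size condition is imposed. The same results hold for the
family containing the $\mu$-Hunter--Saxton equation. The main tool is a
monotonicity formula for the quadratic form of a Hill operator on densities of
weight $-1/2$ carried by the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the family of equations
\begin{equation}\label{B}\tag{B}
m_t+um_x+b\,u_xm=0,\qquad m=u-u_{xx},
\end{equation}
where $b$ is a real parameter and $u=u(t,x)$ is a function on the circle
$S^1=\R/\Z$ or on the line. Its best known members are the Camassa--Holm
equation ($b=2$) and the Degasperis--Procesi equation ($b=3$), see
\cite{CH,DHH}. Alongside it we treat the periodic family
\begin{equation}\label{muB}\tag{$\mu$B}
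m_t+um_x+b\,u_xm=0,\qquad m=\mu(u)-u_{xx},\qquad \mu(u)=\int_{S^1}u\,dx .
\end{equation}
For $b=2$ this is the $\mu$HS equation of Khesin, Lenells and Misio\l ek
\cite{KLM}; other values of $b$ were introduced in \cite{LMT}.

The computations of Holm and Staley \cite{HS} divide (\ref{B}) into three
regimes. Positive data produce peakons when $b>1$, ramps and cliffs when
$-1<b<1$, and stationary pulses called leftons when $b<-1$. The question
whether smooth solutions last forever has been studied mostly in the first
regime. For $b=2$ McKean \cite{McK} showed that the answer depends only on the
signs of the initial momentum $m_0$: a periodic solution breaks down precisely
when $m_0$ changes sign. Sharp criteria have since been found for the
Degasperis--Procesi equation \cite{LYY} and for (\ref{muB}) with $b=2,3$
\cite{Pr}. Sufficient conditions for other $b>1$ are given in
\cite{Co,EY,GLT}.

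For $0\le b\le1$ the $L^{1/b}$ norm of $m$ is conserved, and smooth periodic
solutions are global. Less is known when $b<0$. Solutions are global if $m_0$
has one sign, and for $b=-1/(2n)$, $n=1,2,\dots$, this restriction is not
needed, see \cite{EY,GLT}. To our knowledge it has remained open whether a
smooth solution of (\ref{B}) can break down for any negative $b$. We show that
\emph{this is possible if and only if $b<-1$}. Thus the threshold for breakdown
is the value at which leftons appear.

Our starting point is the approach of \cite{KLM}. There the equation is lifted
to the diffeomorphism group, the momentum becomes a density frozen into the
flow, and the conserved mean gives global solutions when this density has one
sign. In Section \ref{Lagr} we freeze a second density into the flow, of weight
$-1/2$, and evaluate on it the quadratic form of a Hill operator. One choice of
this density gives the conservation law $H_{-2}$ of the $\mu$HS hierarchy.
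Other choices give decreasing quantities, and these can remain finite when
$m_0$ has simple zeros.

In Section \ref{Glob} we prove that for $-1\le b<0$ all solutions with $H^s$
data, $s>7/2$, are global.\footnote{On the line we assume here that $m_0$ is
integrable.} In Section \ref{Zeros} we turn to $b<-1$. We show that every smooth
periodic datum whose momentum has zeros, all of them simple, leads to
breakdown. Hence McKean's dichotomy holds on an open dense set of data. It
fails in general, because what matters is the order to which $m_0$ vanishes
where it passes from negative to positive values. Suppose that all zeros of
$m_0$ are sign changes of finite order. If the orders just described are all
below $|b|$ the solution breaks down, and if they are all above $|b|$ it is
global. If both kinds are present, both outcomes occur. A version on the line is
proved at the same time. In Section \ref{Ex} we work out an example which shows
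that for $-1\le b<0$ some smoothness is needed, and that the index $7/2$ cannot
be lowered at $b=-1$.

Related thresholds are known for two other equations. When $\mu(u)=0$, equation
(\ref{muB}) reduces to the generalized Proudman--Johnson equation, which has an
explicit solution formula. From it Sarria and Saxton \cite{SS} obtained the same
relation between $b$ and the order of vanishing. No such formula is available
for (\ref{B}), or for (\ref{muB}) with nonzero mean. Next, if $m=|\partial_x|u$
one obtains, after rescaling, the generalized Constantin--Lax--Majda equation
with advection parameter $-1/b$. For $b=-1$ Lei, Liu and Ren \cite{LLR} used the
$H^1$ norm of $\sqrt m$ to treat data of one sign, and Chen \cite{Ch} exhibited
the role of the order of vanishing for odd data. For $b<-1$ Hou, Qin and Song
\cite{HQS} recently derived blow-up from the finiteness of an inverse moment of
the vorticity. The integrability condition in Lemma \ref{tools}(c) below plays a
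similar part. Our arguments apply to data without symmetry and with any finite
number of sign changes.

\section{Lagrangian form of the equations}\label{Lagr}

Throughout, $X$ denotes $S^1$ or $\R$, with $X=S^1$ in the case of (\ref{muB}).
We write $m=Au$, and set $\kappa=1$ for (\ref{B}) and $\kappa=0$ for
(\ref{muB}). We assume $b<0$ and put
$$
q=|b|,\qquad a=1/q,\qquad p=1+q .
$$
Integrals without limits are over $X$.

\subsection{The flow on the diffeomorphism group}

The two equations can be written as
$$
u_t+uu_x+\partial_xA^{-1}\Bigl(\frac b2u^2+\frac{3-b}2u_x^2\Bigr)=0
$$
and
$$
u_t+uu_x+\partial_xA^{-1}\Bigl(b\mu(u)u+\frac{3-b}2u_x^2\Bigr)=0,
$$
respectively. In the second case $\mu=\mu(u)$ does not depend on time. We use
the following standard result.\footnote{See \cite{EY,GLT} for the line,
\cite{CHk} for the circle, and \cite{KLM,LMT} for (\ref{muB}). The proof in
\cite[Section 5.1]{KLM} does not depend on the values of the coefficients. The
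last assertion comes from the estimate
$\frac d{dt}\|u\|_{H^s}^2\lesssim\|u\|_{C^1}\|u\|_{H^s}^2$.}

\begin{proposition}\label{local}
Let $s>3/2$ and $u_0\in H^s(X)$. There is a unique maximal solution
$u\in C([0,T),H^s)\cap C^1([0,T),H^{s-1})$, and it depends continuously on
$u_0$. If $T<\infty$, then $\|u(t)\|_{C^1}$ is unbounded on $[0,T)$.
\end{proposition}

In particular $T$ does not depend on $s$. We call $u$ \emph{global} if
$T=\infty$, and otherwise say that it \emph{breaks down}. The kernel of $A^{-1}$
and its derivative are bounded and integrable, so
\begin{equation}\label{C1}
\|u\|_{C^1}\le C\min\bigl(\|m\|_{L^1},\|m\|_{L^\infty}\bigr).
\end{equation}

From now on $s>5/2$. Let $\eta$ be the flow, $\eta_t=u\circ\eta$, $\eta(0,x)=x$.
It is a curve of $C^2$ diffeomorphisms. The function $\rho=\log\eta_x$ satisfies
$\rho_t=u_x\circ\eta$. Differentiation along the flow gives the pointwise
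conservation law
\begin{equation}\label{frozen}
m(t,\eta(t,x))=m_0(x)\,\eta_x(t,x)^{q}
\end{equation}
for smooth solutions, and it extends to $s>5/2$ by continuous dependence.
Hence
\begin{equation}\label{rhotx}
\rho_{tx}=(u_{xx}\circ\eta)\,\eta_x=\bigl(v-m_0\eta_x^q\bigr)\eta_x,
\qquad v_x=\kappa\,\eta_{tx},
\end{equation}
where $v=u\circ\eta$ for (\ref{B}) and $v=\mu$ for (\ref{muB}). On compact
subintervals of $[0,T)$ the function $\rho$ is bounded, while $\rho_x$ and
$\rho_{tx}$ are bounded in $L^2\cap L^\infty$.

\subsection{A monotonicity formula}

For a function $\varphi$ on $X$ let
\begin{equation}\label{Ddef}
D[\varphi]=q\,\varphi'm_0-\varphi\,m_0'.
\end{equation}
This is minus the Lie derivative of the density $m_0\,(dx)^b$ along the vector
field $\varphi\,\partial_x$. Note that $D[\,|m_0|^a]=0$ where $m_0\ne0$, and
\begin{equation}\label{Dprod}
D[h\varphi]=h\,D[\varphi]+q\,h'\varphi\,m_0 .
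\end{equation}

\begin{theorem}\label{mono}
Let $u_0\in H^s(X)$, $s>5/2$, and suppose that $m_0\in W^{1,1}(S^1)$,
respectively $m_0\in H^1(\R)$. For $\varphi\in L^1\cap H^1(X)$ set
$$
F(t)=\int\bigl(\varphi\rho_x^2+2\varphi'\rho_x+\kappa\varphi\eta_x^2\bigr)dx .
$$
Then, for $0\le t<T$,
\begin{equation}\label{Fid}
F(t)+\frac2p\int_0^t\!\!\int D[\varphi]\,\eta_x^p\,dx\,d\tau=F(0).
\end{equation}
\end{theorem}

\begin{proof}
The bounds stated after (\ref{rhotx}) show that $F$ is locally absolutely
continuous and may be differentiated under the integral sign. Since
$(\varphi\rho_x+\varphi')\eta_x=(\varphi\eta_x)_x$, equation (\ref{rhotx}) gives
$$
\tfrac12F'=\int(\varphi\eta_x)_x\bigl(v-m_0\eta_x^q\bigr)dx
+\kappa\int\varphi\eta_x\eta_{tx}\,dx .
$$
Both $\varphi\eta_x$ and $v$ belong to $H^1$. After an integration by parts the
term containing $v$ cancels the last integral. What remains is
$$
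\tfrac12F'=-\int\varphi'm_0\,\eta_x^p\,dx
-\frac1p\int\varphi m_0\,(\eta_x^p)_x\,dx .
$$
Here $\varphi m_0\in W^{1,1}$ and $\eta_x^p\in W^{1,\infty}$. A second
integration by parts yields
$$
\tfrac12F'=-\frac1p\int\bigl(p\,\varphi'm_0-(\varphi m_0)'\bigr)\eta_x^p\,dx
=-\frac1p\int D[\varphi]\,\eta_x^p\,dx,
$$
as claimed.
\end{proof}

We call $\varphi$ a \emph{weight} if $\varphi=\psi^2$ with $0\le\psi\in H^1(X)$.
Every weight lies in $L^1\cap H^1$. Transport $\psi$ as a density of weight
$-1/2$, that is, define $\Psi$ by
$\Psi(t,\eta(t,x))=\psi(x)\,\eta_x(t,x)^{1/2}$, and let
\begin{equation}\label{Edef}
E(t)=\int\bigl(4\Psi_y^2+\kappa\Psi^2\bigr)dy
=\int\bigl((2\psi'+\psi\rho_x)^2+\kappa\psi^2\eta_x^2\bigr)dx .
\end{equation}
This is the quadratic form of the Hill operator $-4\partial_y^2+\kappa$. It is
nonnegative, and it differs from $F$ by the constant $4\|\psi'\|_{L^2}^2$.
Therefore
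\begin{equation}\label{Eid}
E(t)+\frac2p\int_0^t\!\!\int D[\varphi]\,\eta_x^p\,dx\,d\tau=E(0).
\end{equation}

\begin{remark}\label{casimir}
The computation is valid for every $b\ne1$, with $q=-b$. If $m_0>0$ and
$\varphi=m_0^{-1/b}$, then $D[\varphi]=0$ and
$$
E=\int m^{-1/b}\Bigl(\frac{m_y^2}{b^2m^2}+\kappa\Bigr)dy .
$$
For $\kappa=1$ this is a conservation law of Degasperis, Holm and Hone
\cite{DHH}, which Hone and Lafortune \cite{HL} used to study the stability of
leftons. For $\kappa=0$ and $b=2$ it equals $-4H_{-2}$ in the notation of
\cite{KLM}. With $|m|$ in place of $m$, it is infinite as soon as $b\le-1$ and
$m_0$ has a simple zero.
\end{remark}

We shall draw conclusions from (\ref{Eid}) by means of the next lemma.

\begin{lemma}\label{tools}
Let $\varphi=\psi^2$ be a weight, and let $t$ be a time at which $E(t)\le E_*$.
\begin{itemize}
\item[(a)] If $|m_0|\le C_0\varphi^q$, then $\|m(t)\|_{L^\infty}$ is bounded by
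a constant depending only on $E_*$, $C_0$, $\psi$ and $q$.
\item[(b)] If $\psi>0$ on a compact interval $J$, then
$\max_J\eta_x(t,\cdot)\le C_J\min_J\eta_x(t,\cdot)$, where $C_J$ depends only on
$E_*$, $\psi$ and $J$.
\item[(c)] If $D=D[\varphi]$ is positive a.e.\ on an open set $U$ and
$D^{-a}\in L^1(U)$, then the length of $\eta(t,U)$ satisfies
$$
|\eta(t,U)|^p\le\Bigl(\int_UD^{-a}dx\Bigr)^{q}\int_UD\,\eta_x^p\,dx .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{frozen}) we have $|m|\le C_0\Psi^{2q}$. If $\kappa=1$, then $E$
controls $\|\Psi\|_{H^1}$ and hence $\sup\Psi$. If $\kappa=0$, it controls the
oscillation of $\Psi$ on $S^1$, and $\min\Psi\le\max\psi$ because $\eta_x=1$ at
some point.

(b) From (\ref{Edef}),
$\|\psi\rho_x\|_{L^2}\le E_*^{1/2}+2\|\psi'\|_{L^2}$. This bounds the
oscillation of $\rho$ on $J$.

(c) Apply H\"older's inequality with exponents $p$ and $p/q$ to
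$\eta_x=(D^{1/p}\eta_x)\,D^{-1/p}$.
\end{proof}

\section{The Cauchy problem for $-1\le b<0$}\label{Glob}

\subsection{Global solutions of (\ref{B})}

When $|m_0|^{a/2}\in H^1$, which is automatic for $-1/2\le b<0$ and
$u_0\in H^3$, global existence already follows from the conservation law in
Remark \ref{casimir}. At $b=-1$ that quantity is infinite for generic
sign-changing data. The functional $F$, however, is finite.

\begin{theorem}\label{globalB}
Let $-1\le b<0$ and $u_0\in H^s(X)$ with $s>7/2$. If $X=\R$, assume that
$m_0\in L^1$. Then the solution of {\rm(\ref{B})} is global, and
$\|m(t)\|_{L^1}\le Ce^{Ct}$ with $C$ depending on $u_0$ and $b$.
\end{theorem}

\begin{proof}
Since $a\ge1$ and $m_0$ is bounded and Lipschitz, the function
$\varphi=|m_0|^a$ is Lipschitz and belongs to $L^1\cap H^1$. Moreover
$D[\varphi]=0$ a.e. By Theorem \ref{mono}, $F(t)=F(0)=\|\varphi\|_{L^1}$, and so
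\begin{equation}\label{g1}
\int\varphi\,\eta_x^2\,dx\le\|\varphi\|_{L^1}
+2\|\varphi'\|_{L^\infty}\|\rho_x\|_{L^1}.
\end{equation}

Let $R(t)=\int_0^t\|m\|_{L^1}d\tau$, which is finite for $t<T$ by
(\ref{frozen}). The kernel $G$ of $(1-\partial_x^2)^{-1}$ satisfies $|G'|\le G$
and $\int G=1$. Hence $\|u\|_{L^1}$ and $\|u_x\|_{L^1}$ are at most
$\|m\|_{L^1}$, and $\|u_{xx}\|_{L^1}\le2\|m\|_{L^1}$. Integrating
$\rho_{tx}=(u_{xx}\circ\eta)\eta_x$ and $\eta_{tx}=(u_x\circ\eta)\eta_x$, we
obtain
\begin{equation}\label{g2}
\|\rho_x\|_{L^1}\le2R,\qquad \|\eta_x-1\|_{L^1}\le R .
\end{equation}

By (\ref{frozen}), $\|m\|_{L^1}=\int|m_0|\eta_x^{1+q}dx$. Where $\eta_x\le2$ the
integrand is at most $4|m_0|$. Where $\eta_x>2$ we use $0<q\le1$ to write
$$
|m_0|\eta_x^{1+q}=(\varphi\eta_x^2)^q\,\eta_x^{1-q}
\le\varphi\eta_x^2+\eta_x\le\varphi\eta_x^2+2(\eta_x-1).
$$
Together with (\ref{g1}) and (\ref{g2}) this gives
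$$
\|m(t)\|_{L^1}\le4\|m_0\|_{L^1}+\|\varphi\|_{L^1}
+\bigl(4\|\varphi'\|_{L^\infty}+2\bigr)R(t).
$$
The theorem follows from Gronwall's inequality, (\ref{C1}) and Proposition
\ref{local}.
\end{proof}

\subsection{Global solutions of (\ref{muB})}

Here the conservation of the mean gives a pointwise estimate, valid for all
$b<0$.

\begin{proposition}\label{onesided}
Let $b<0$ and $u_0\in H^s(S^1)$, $s>5/2$. Suppose there are an absolutely
continuous function $g$ on $S^1$ and constants $K,C_0>0$ such that
$$
g'\le K\ \text{a.e.},\qquad gm_0\ge0,\qquad |g|^q\le|m_0|\le C_0|g|^q .
$$
Then the solution of {\rm(\ref{muB})} is global.
\end{proposition}

\begin{proof}
Define $f$ by $f\circ\eta=g\eta_x$. By (\ref{frozen}), $fm\ge0$ and
$|f|^q\le|m|\le C_0|f|^q$. We have $f_y\circ\eta=g'+g\rho_x$ a.e., and
(\ref{rhotx}) gives
$$
\partial_t(g\rho_x)=\bigl(f(\mu-m)\bigr)\circ\eta
\le\sup_{r\ge0}\bigl(|\mu|r-r^{1+q}\bigr)\le|\mu|^{1+a}.
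$$
Thus $f_y\le K+|\mu|^{1+a}t$, and by periodicity the oscillation of $f$ obeys
the same bound. The mean of $m$ is $\mu$, so $m=\mu$ at some point, and there
$|f|\le|\mu|^a$. It follows that
$$
\|m(t)\|_{L^\infty}\le C_0\bigl(|\mu|^a+K+|\mu|^{1+a}t\bigr)^q,
$$
and we conclude by (\ref{C1}) and Proposition \ref{local}.
\end{proof}

\begin{theorem}\label{globalmu}
If $-1\le b<0$ and $s>5/2+|b|$, then every solution of {\rm(\ref{muB})} with
$u_0\in H^s(S^1)$ is global.
\end{theorem}

\begin{proof}
By the Sobolev embedding, $|m_0(x)-m_0(x')|\le H|x-x'|^q$ for some $H$. Regard
$m_0$ as a periodic function on $\R$ and let
$$
d(x)=\inf_{x'}\bigl(|m_0(x')|^a+|x-x'|\bigr).
$$
This function is periodic and $1$-Lipschitz, and $d^q\le|m_0|$. For every $x'$,
$$
|m_0(x)|\le|m_0(x')|+H|x-x'|^q\le(1+H)\bigl(|m_0(x')|^a+|x-x'|\bigr)^q,
$$
so $|m_0|\le(1+H)d^q$. Since $d$ vanishes at the zeros of $m_0$, the function
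$g=d\sgn m_0$ is also $1$-Lipschitz, and Proposition \ref{onesided} applies.
\end{proof}

\section{The Cauchy problem for $b<-1$}\label{Zeros}

\subsection{Zeros of the momentum and the main result}

We say that $u_0$ is of \emph{finite type} if it belongs to $H^s(X)$ for all $s$
and $m_0$ has finitely many zeros, each of finite order. When $X=\R$ we also
require that $|m_0|^{a/2}$ be of class $H^1$ outside a compact set. On the circle
every nonzero real analytic datum is of finite type. A zero of $m_0$ is called
\emph{ascending} if $m_0$ passes there from negative to positive values,
\emph{descending} if it passes from positive to negative values, and
\emph{touching} otherwise. The results of this section apply to both (\ref{B})
and (\ref{muB}).

\begin{theorem}\label{main}
Let $b<-1$ and let $u_0$ be of finite type.
\begin{itemize}
\item[(a)] If all ascending and touching zeros of $m_0$ have order greater than
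$|b|$, then the solution is global and $\sup_{t\ge0}\|m(t)\|_{L^\infty}<\infty$.
\item[(b)] Suppose that $m_0$ has no touching zeros and that all its ascending
zeros have order less than $|b|$. If $X=S^1$, assume that $m_0$ changes sign.
If $X=\R$, assume that $m_0$ is negative near $-\infty$ and positive near
$+\infty$. Then the solution breaks down.
\end{itemize}
\end{theorem}

Neither part restricts the orders of the descending zeros. Part (b) applies to
$m_0=\sin2\pi x$ on the circle and to $m_0=xe^{-x^2}$ on the line. With Theorems
\ref{globalB} and \ref{globalmu} this identifies $b=-1$ as the threshold for
smooth data.

\begin{corollary}\label{generic}
Let $b<-1$. The data for which all zeros of $m_0$ are simple form an open dense
subset of $C^\infty(S^1)$. For such data the solution is global if and only if
$m_0$ does not change sign.
\end{corollary}

\begin{proof}
Openness is clear. Adding a constant to $u_0$ adds the same constant to $m_0$,
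so density follows from Sard's theorem. If $m_0$ does not change sign it has no
zeros, and Theorem \ref{main}(a) applies. Otherwise Theorem \ref{main}(b)
applies, since $1<|b|$.
\end{proof}

\begin{remark}
By (\ref{C1}) and (\ref{frozen}), breakdown for $b<0$ forces $\sup_x\eta_x$ to be
unbounded, and hence $\int_0^T\sup_xu_x\,dt=\infty$. These singularities are
therefore caused by stretching. In the breaking waves of the Camassa--Holm
equation it is $\inf_x\eta_x$ that tends to zero.
\end{remark}

\subsection{Global solutions with sign-changing momentum}

Fix $r>0$ so small that the intervals $[z-r,z+r]$ around the zeros $z$ of $m_0$
are disjoint and $m_0'(x)\ne0$ for $0<|x-z|\le r$. Choose $\delta>0$ smaller
than all the numbers $|m_0(z\pm r)|$. For each descending zero $z$ the set
$$
J_z=\{x\in[z-r,z+r]:\ |m_0(x)|\le\delta\}
$$
is a compact interval on which $m_0'\le0$, and $|m_0|=\delta$ at its endpoints.
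Define
$$
\varphi_1=\delta^a\ \text{ on each }J_z,\qquad
\varphi_1=|m_0|^a\ \text{ elsewhere.}
$$
This function is continuous, it satisfies $|m_0|\le\varphi_1^q$, and it vanishes
only at the ascending and touching zeros. Almost everywhere,
\begin{equation}\label{D1}
D[\varphi_1]=-\delta^am_0'\ge0\ \text{ on each }J_z,\qquad
D[\varphi_1]=0\ \text{ elsewhere.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Away from its zeros $\varphi_1^{1/2}$ is locally Lipschitz, and on the line it is
of class $H^1$ near infinity. Near an ascending or touching zero $z$ of order $k$
it is the product of $|x-z|^{ak/2}$ and a smooth positive function. This belongs
to $H^1$ because $ak>1$. Thus $\varphi_1$ is a weight. By (\ref{Eid}) and
(\ref{D1}) we have $E(t)\le E(0)$, and Lemma \ref{tools}(a) bounds $m$ uniformly
on $[0,T)$. Hence $T=\infty$.
\end{proof}

\subsection{Breakdown of smooth solutions}

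At an ascending zero of order $k<q$ the function $\varphi_1^{1/2}$ is not in
$H^1$. We repair this by making it vanish faster. The correction makes $E$
decrease at a rate bounded away from zero.

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Step 1: the weight.} The hypotheses guarantee at least one ascending zero.
For each such zero $z$, of order $k<q$, put
$$
U_z=(z-r,z+r),\qquad \gamma=\gamma_z=\bigl(a+\tfrac12\bigr)(q-k)>0,
$$
and let $U$ be the union of the intervals $U_z$. Define
$h=(|x-z|/r)^{\gamma}$ on $U_z$ and $h=1$ outside $U$. Set $\varphi=h\varphi_1$
and $D=D[\varphi]$.

On $U_z$ the function $\varphi$ is the product of $|x-z|^{\gamma+ak}$ and a
smooth positive function. Since
$$
\gamma+ak=1+\tfrac12(q-k)>1,
$$
$\varphi$ is a weight. Outside $U$ we have $D\ge0$ by (\ref{D1}). On $U_z$ both
$h'$ and $m_0$ have the sign of $x-z$, and (\ref{Dprod}) gives
$$
D=\frac{q\gamma\,h\,|m_0|^{1+a}}{|x-z|}
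\ge c\,|x-z|^{\gamma+ak+k-1}=c\,|x-z|^{(q+k)/2}
$$
with $c>0$. As $a(q+k)/2<1$, we conclude that $D^{-a}\in L^1(U)$. Let
$\lambda(t)=|\eta(t,U)|$. From (\ref{Eid}) and Lemma \ref{tools}(c) we obtain,
for all $t<T$,
\begin{equation}\label{lambda}
E(t)\le E(0),\qquad
\int_0^t\lambda^p\,d\tau\le\frac p2\,E(0)\Bigl(\int_UD^{-a}dx\Bigr)^q .
\end{equation}
It remains to bound $\lambda$ from below. In the rest of the proof, constants do
not depend on $t$.

\emph{Step 2: comparison of lengths.} On the circle let $I=S^1$. On the line let
$I=[x_1,x_2]$ contain in its interior the intervals $[z-r,z+r]$ around all the
zeros. Remove from $I$ the intervals $(z-r/2,z+r/2)$ around the ascending zeros,
and call the remainder $K$. It is a finite union of compact intervals, and
$\varphi>0$ on $K$ because there are no touching zeros.

Each component of $K$ contains a subinterval of $U$ of length $r/2$, so the
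minimum of $\eta_x$ on that component is at most $2\lambda/r$. By Lemma
\ref{tools}(b) there is therefore a constant $C$ with
\begin{equation}\label{compare}
\eta_x(t,x)\le C\lambda(t)\quad(x\in K),\qquad |\eta(t,I)|\le C\lambda(t).
\end{equation}
The second inequality follows from the first, since $I=K\cup U$.

\emph{Step 3: the circle.} Here $|\eta(t,I)|=1$. Hence $\lambda\ge1/C$, and
(\ref{lambda}) shows that $T<\infty$.

\emph{Step 4: the line.} By (\ref{frozen}), $m(t,\cdot)$ is negative to the left
of $\eta(t,x_1)$ and positive to the right of $\eta(t,x_2)$. The formulas
$$
(u-u_x)(y)=\int_{-\infty}^ye^{y'-y}m(y')\,dy',\qquad
(u+u_x)(y)=\int_y^{\infty}e^{y-y'}m(y')\,dy'
$$
then show that $(\rho-\eta)(t,x_1)$ and $(\rho+\eta)(t,x_2)$ are nondecreasing in
$t$. Adding them, we find
$$
\rho(t,x_1)+\rho(t,x_2)+|\eta(t,I)|\ge x_2-x_1>0 .
$$
Since $x_1,x_2\in K$, it follows from (\ref{compare}) that
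$C^2\lambda^2e^{C\lambda}\ge1$. So $\lambda$ is again bounded away from zero,
and $T<\infty$.
\end{proof}

\subsection{Zeros of both kinds}

By the \emph{pattern} of a periodic datum of finite type we mean the cyclic list
of the orders of the zeros of $m_0$, together with the signs of $m_0$ between
them. The next result shows that in neither part of Theorem \ref{main} is it
enough to impose the condition on only some of the ascending zeros.

\begin{proposition}\label{mixed}
Let $b<-1$ and $X=S^1$, and consider a pattern containing an ascending zero of
order $k$. If $k>|b|$, some datum with this pattern has a global solution. If
$k<|b|$, some datum with this pattern leads to breakdown.
\end{proposition}

\begin{proof}
Take a smooth function $n$ on $S^1$ with exactly two zeros: an ascending zero of
order $k$ at $0$, and a descending zero at $1/2$, near which $n(x)=1/2-x$. Let
$\varphi$ be the weight constructed for the momentum $n$ in the proof of Theorem
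\ref{main}(a) if $k>q$, or of Theorem \ref{main}(b) if $k<q$. With $\delta$ small
enough, $\varphi=\delta^a$ and $n=1/2-x$ on $J=[1/2-\delta,1/2+\delta]$.

Choose a smooth function $P$ on $\R$, equal to $-y$ for $|y|\ge1$, whose zeros
realize the rest of the pattern. For $0<\sigma<\delta/2$ let
$$
m_0(x)=\sigma P\Bigl(\frac{x-1/2}{\sigma}\Bigr)\ \text{ on }J,\qquad
m_0=n\ \text{ elsewhere,}
$$
and $u_0=A^{-1}m_0$. This datum has the required pattern.

We keep the weight $\varphi$, so that $E(0)>0$ does not depend on $\sigma$, and
compute $D=D[\varphi]$ with the new $m_0$. Outside $J$ it is unchanged, and on $J$
it equals $-\delta^am_0'$. Thus $D=\delta^a$ on a subset of $J$ of measure at
least $\delta$, while the integral of its negative part is at most
$\delta^a\sigma\|P'\|_{L^1(-1,1)}$. As long as $E\le2E(0)$, Lemma
\ref{tools}(b) gives
$$
\int_JD\,\eta_x^p\,dx\ge\delta^a\bigl(\min_J\eta_x\bigr)^p
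\Bigl(\delta-C_J^p\,\sigma\|P'\|_{L^1(-1,1)}\Bigr),
$$
with $C_J$ independent of $\sigma$. Fix $\sigma$ so that the last factor is
nonnegative. By (\ref{Eid}) and the continuity of $E$ it follows that
$$
E(t)+\frac2p\int_0^t\!\!\int_{S^1\setminus J}D\,\eta_x^p\,dx\,d\tau\le E(0)
\qquad(0\le t<T).
$$
If $k>q$, then $|m_0|\le C_0\varphi^q$ for some $C_0$, and the solution is global
by Lemma \ref{tools}(a). If $k<q$, we obtain (\ref{lambda}) with $U=(-r,r)$. The
weight is positive away from $0$, so Steps 2 and 3 above apply with
$K=S^1\setminus(-r/2,r/2)$ and give $T<\infty$.
\end{proof}

To summarize, consider a sign-changing pattern with no touching zeros and no
ascending zero of order exactly $|b|$. All periodic solutions with this pattern
break down if and only if all the ascending orders are below $|b|$. All of them
are global if and only if all these orders are above $|b|$.

\begin{remark}
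For (\ref{muB}), global existence in Theorem \ref{main}(a) extends to orders equal
to $|b|$. Indeed, $g=|m_0|^a\sgn m_0$ is then Lipschitz away from the descending
zeros and decreasing near them, so Proposition \ref{onesided} applies. For
(\ref{B}) we leave this borderline case open; it arises only for integer $b$. We
also do not give a complete classification of patterns with touching zeros, or
of patterns on the line.
\end{remark}

\section{An example and the role of smoothness}\label{Ex}

For the simplest sign-changing data the weight can be written down explicitly.
The computation works for every $b<0$, and for both equations.

\begin{proposition}\label{example}
Let $0<\alpha\le1$ and $\alpha<|b|$. Then the periodic solution with
$$
m_0(x)=|\sin2\pi x|^\alpha\,\sgn(\sin2\pi x)
$$
breaks down.
\end{proposition}

\begin{proof}
We have $m_0\in W^{1,1}$, and $u_0\in H^s$ for all $s<5/2+\alpha$, so Theorem
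\ref{mono} applies. Choose $\beta$ with $1<2\beta<1+q-\alpha$. Then
$\varphi=|\sin\pi x|^{2\beta}$ is a weight, and (\ref{Ddef}) gives
$$
D[\varphi]=2\pi|\sin\pi x|^{2\beta}|\sin2\pi x|^{\alpha-1}
\bigl((2q\beta-\alpha)\cos^2\pi x+\alpha\sin^2\pi x\bigr).
$$
Since $2q\beta>q>\alpha$ and $\alpha\le1$, this is at least
$c|\sin\pi x|^{2\beta+\alpha-1}$ with $c>0$. The exponent is less than $q$, so
$D[\varphi]^{-a}$ is integrable. Now (\ref{Eid}) and Lemma \ref{tools}(c) with
$U=S^1$ yield
$$
T\le\frac p2\,E(0)\Bigl(\int_{S^1}D[\varphi]^{-a}dx\Bigr)^q<\infty,
$$
which proves the proposition.
\end{proof}

\begin{corollary}
Let $-1\le b<0$ and $3/2<s<5/2+|b|$. Then both {\rm(\ref{B})} and
{\rm(\ref{muB})} have solutions with data in $H^s(S^1)$ that break down.
\end{corollary}

\begin{proof}
Take $0<\alpha<|b|$ with $s<5/2+\alpha$ in Proposition \ref{example}.
\end{proof}

Thus the index $5/2+|b|$ in Theorem \ref{globalmu} cannot be lowered, and neither
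can the index $7/2$ in Theorem \ref{globalB} when $b=-1$. For (\ref{B}) with
$-1<b<0$ we do not determine the optimal index.

The change of behavior at $b=-1$ can be seen on the single datum
$u_0=\sin2\pi x$, whose momentum is a constant multiple of $u_0$. Its solution is
global for $-1<b<0$, is stationary for $b=-1$, and breaks down for every $b<-1$.

\begin{thebibliography}{99}

\bibitem{CH} R. Camassa and D. D. Holm, \emph{An integrable shallow water
equation with peaked solitons}, Phys. Rev. Lett. \textbf{71} (1993), 1661--1664.

\bibitem{Ch} J. Chen, \emph{On the regularity of the De Gregorio model for the 3D
Euler equations}, arXiv:2107.04777.

\bibitem{CHk} O. Christov and S. Hakkaev, \emph{On the Cauchy problem for the
periodic $b$-family of equations and of the non-uniform continuity of
Degasperis--Procesi equation}, J. Math. Anal. Appl. \textbf{360} (2009), 47--56.

\bibitem{Co} M. F. Cortez, \emph{Blow-up for the $b$-family of equations},
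arXiv:1407.4084.

\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, \emph{Integrable and
non-integrable equations with peakons}, in: Nonlinear Physics: Theory and
Experiment II, World Scientific, 2003, 37--43.

\bibitem{EY} J. Escher and Z. Yin, \emph{Well-posedness, blow-up phenomena, and
global solutions for the $b$-equation}, J. Reine Angew. Math. \textbf{624}
(2008), 51--80.

\bibitem{GLT} G. Gui, Y. Liu and L. Tian, \emph{Global existence and blow-up
phenomena for the peakon $b$-family of equations}, Indiana Univ. Math. J.
\textbf{57} (2008), 1209--1234.

\bibitem{HS} D. D. Holm and M. F. Staley, \emph{Wave structure and nonlinear
balances in a family of evolutionary PDEs}, SIAM J. Appl. Dyn. Syst. \textbf{2}
(2003), 323--380.

\bibitem{HL} A. N. W. Hone and S. Lafortune, \emph{Stability of stationary
solutions for nonintegrable peakon equations}, Phys. D \textbf{269} (2014),
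28--36.

\bibitem{HQS} T. Y. Hou, X. Qin and P. Song, \emph{The periodic generalized
Constantin--Lax--Majda equation II: Global regularity and singularity formation},
arXiv:2611.36523.

\bibitem{KLM} B. Khesin, J. Lenells and G. Misio\l ek, \emph{Generalized
Hunter--Saxton equation and the geometry of the group of circle diffeomorphisms},
Math. Ann. \textbf{342} (2008), 617--656.

\bibitem{LLR} Z. Lei, J. Liu and X. Ren, \emph{On the Constantin--Lax--Majda
model with convection}, Comm. Math. Phys. \textbf{375} (2020), 765--783.

\bibitem{LMT} J. Lenells, G. Misio\l ek and F. T\i\u glay, \emph{Integrable
evolution equations on spaces of tensor densities and their peakon solutions},
Comm. Math. Phys. \textbf{299} (2010), 129--161.

\bibitem{LYY} Z. Luo, W. Ye and Z. Yin, \emph{A sharp criterion for finite-time
blow-up and global existence in the Degasperis--Procesi equation},
arXiv:2611.39877.

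\bibitem{McK} H. P. McKean, \emph{Breakdown of a shallow water equation}, Asian
J. Math. \textbf{2} (1998), 867--874; \emph{Breakdown of the Camassa--Holm
equation}, Comm. Pure Appl. Math. \textbf{57} (2004), 416--418.

\bibitem{Pr} S. C. Preston, \emph{Solar models and McKean's breakdown theorem for
the $\mu$CH and $\mu$DP equations}, arXiv:2107.11917.

\bibitem{SS} A. Sarria and R. Saxton, \emph{The role of initial curvature in
solutions to the generalized inviscid Proudman--Johnson equation}, Quart. Appl.
Math. \textbf{73} (2015), 55--91.

\end{thebibliography}

\end{document}
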